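\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\setlist[enumerate]{label=(\roman*)}

\title{A Lorentzian Cartan-Hadamard theorem\\ without global hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the synthetic Lorentzian Cartan-Hadamard theorem of Er\"os and Gieger in three directions. First, global hyperbolicity is replaced by forward completeness and a sequential form of regularity, so that no local compactness is needed. Second, future one-connectedness is dropped: in a locally concave space, every timelike homotopy class contains exactly one geodesic, which is its longest path. Third, we allow an arbitrary upper timelike curvature bound $\kappa$, up to the sharp length $\pi/\sqrt{-\kappa}$ when $\kappa<0$. As applications, we characterize when concavity and upper curvature bounds globalize. A counterexample shows that ordinary regularity cannot replace sequential regularity, even if the space is complete in both time directions.
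\end{abstract}

\tableofcontents

\section{Introduction}

The Cartan-Hadamard theorem turns a local curvature condition into global information about geodesics. For metric spaces it was stated by Gromov and proved by Alexander and Bishop \cite{AB90}, see also \cite[Ch.\ II.4]{BH}. It can be phrased without mentioning the universal cover:

\begin{thm}[Metric Cartan-Hadamard]\label{thm:metric}
In a complete, locally convex length space, every homotopy class of paths with fixed endpoints contains exactly one local geodesic.
\end{thm}

The counterpart for smooth spacetimes is found in \cite[Ch.\ 11]{BEE}. Er\"os and Gieger carried it over to the Lorentzian pre-length spaces of Kunzinger and S\"amann \cite{KS}, with concavity of the time separation in place of convexity of the distance \cite[Thm.\ 4.8]{EG}:

\begin{thm}[Er\"os--Gieger]\label{thm:EG}
In a globally hyperbolic, strongly causal, locally causally closed and regular Lorentzian pre-length space that is locally concave and future one-connected, any two timelike related points are joined by exactly one timelike geodesic, and it depends continuously on them.
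\end{thm}

Unlike Theorem \ref{thm:metric}, this result rests on compactness, and it is stated only for spaces with a single timelike homotopy class between given points. It also does not cover upper curvature bounds of anti-de Sitter type, which do not imply concavity. We remove these three restrictions.

Our substitute for compactness has two parts, see Definition \ref{def:complete}. \emph{Forward completeness} asks that chronologically increasing sequences with an upper bound converge. \emph{Sequential regularity} is a local condition which prevents a sequence of timelike maximizers from developing a null piece at its future end. Both follow from the hypotheses of Theorem \ref{thm:EG}. Put $D_\kappa=\pi/\sqrt{-\kappa}$ for $\kappa<0$ and $D_\kappa=\infty$ for $\kappa\ge0$. We prove:

\begin{thm}[Forward complete Lorentzian Cartan-Hadamard]\label{thm:main}
Let $X$ be a strongly causal, timelike path-connected, forward complete and sequentially regular Lorentzian pre-length space. Suppose that $X$ is locally concave and set $D=\infty$, or that $X$ has timelike curvature bounded above by $\kappa\in\R$ and set $D=D_\kappa$.
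\begin{enumerate}
\item A timelike geodesic of length less than $D$ is the only geodesic in its timelike homotopy class. Up to reparametrization, it is also the unique longest path in that class.
\item If $D=\infty$, every timelike homotopy class contains a geodesic. If $D<\infty$, so does every class in which the supremum of the lengths is less than $D$.
\item The map sending a timelike geodesic of length less than $D$ to its pair of endpoints is a local homeomorphism to $X\times X$.
\item If $X$ is future one-connected, any $x\ll y$ (with $\tau(x,y)<D$ in case $D<\infty$) are joined by exactly one timelike geodesic, and it depends continuously on $(x,y)$.
\end{enumerate}
\end{thm}

This contains Theorem \ref{thm:EG} (Proposition \ref{prop:GH}), and applied to products $\R\times Y$ it gives Theorem \ref{thm:metric} (Remark \ref{rem:product}). It also yields necessary and sufficient conditions for concavity and for any upper curvature bound to hold globally (Corollary \ref{cor:global}). The constant $D_\kappa$ is optimal, and simple connectedness cannot replace future one-connectedness (Remark \ref{rem:sharp}).

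By analogy with Theorem \ref{thm:metric}, one would hope that completeness alone can replace global hyperbolicity. This is false:

\begin{thm}\label{thm:counter}
There is a strongly causal, regular, locally concave and future one-connected Lorentzian length space which is forward and backward complete, and in which two timelike related points are not joined by any timelike geodesic.
\end{thm}

The time separation of this example is continuous only locally. We do not know whether its global continuity could replace sequential regularity in Theorem \ref{thm:main}(iv).

Several earlier results are close to ours. Grant, Kunzinger, Ohanyan, Schinnerl and Steinbauer \cite{GKOSS} proved local uniqueness of geodesics shorter than $D_\kappa$ under an upper bound $\kappa$, and derived local existence for $\kappa=0$ from \cite{EG}. Beran, Napper and Rott \cite{BNR} globalized upper curvature bounds assuming that geodesics exist, are unique and vary continuously. That a global bound by zero implies future one-connectedness is shown in \cite[Prop.\ 6.1]{Split}. For smooth spacetimes, the classical hypotheses were weakened by path lifting methods in \cite{CFH}. The case $\kappa<0$ is a Lorentzian relative of Bowditch's theorem on locally CAT(1) spaces \cite{Bow}. Our notion of forward completeness is the chronological variant of the one in \cite{Octet}. On smooth spacetimes it is equivalent to global hyperbolicity \cite{Min}, so the gain from using it lies outside the smooth setting.

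From \cite{AB90} we borrow two ideas: perturbing a geodesic by alternately straightening two overlapping pieces, and lifting paths to the space of geodesics. There, convergence comes from distance estimates. Here it comes from the causal order: we trap the iterates between barriers, as in the method of sub- and supersolutions.

Section \ref{sec:prelim} introduces a monotonicity property shared by concavity and by all upper curvature bounds. Section \ref{sec:local} proves existence and uniqueness near a given geodesic. Section \ref{sec:global} lifts timelike paths and homotopies, and derives Theorem \ref{thm:main} and its applications. The appendix proves Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d,\ll,\le,\tau)$ be a Lorentzian pre-length space \cite{KS}. Thus $\tau\colon X\times X\to[0,\infty]$ is lower semicontinuous, satisfies the reverse triangle inequality along $\le$, and is positive exactly on $\ll$. In particular, $\ll$ is open. We always assume that $X$ is \emph{strongly causal}, meaning that $\ll$ is irreflexive and that the diamonds $I(x,y)$ form a subbasis of the topology. Every point then has arbitrarily small open causally convex neighborhoods, so
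\begin{equation}\label{eq:sandwich}
a_n\le b_n\le c_n,\quad a_n\to z,\quad c_n\to z\qquad\Longrightarrow\qquad b_n\to z .
\end{equation}

Causal \emph{curves} are future-directed and locally Lipschitz, as in \cite{KS}. A timelike \emph{path} is a continuous map $c$ on a compact interval with $c(s)\ll c(t)$ for $s<t$. In both cases the length $L(c)$ is the infimum of $\sum\tau(c(t_{i-1}),c(t_i))$ over all partitions. By \eqref{eq:sandwich}, timelike paths that converge pointwise to a continuous map converge uniformly. A \emph{timelike homotopy} is a homotopy through timelike paths with fixed endpoints. The space is \emph{timelike path-connected} if any $x\ll y$ are joined by a timelike path, and \emph{future one-connected} if these paths always form exactly one timelike homotopy class.

A causal curve from $x$ to $y$ of length $\tau(x,y)$ is a \emph{maximizer}, and $X$ is \emph{regular} if maximizers between timelike related points are timelike. A \emph{segment} is a timelike path $\alpha\colon[0,A]\to X$ with $\tau(\alpha(s),\alpha(t))=t-s$ for $s\le t$. Where $\tau$ is finite and continuous, timelike maximizers can be reparametrized as segments. A \emph{geodesic} is a path $\gamma\colon[0,L]\to X$ that is locally a segment, up to a shift of parameter. So all our geodesics are timelike and have unit speed.

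We use the following two curvature conditions.

\begin{defin}[{\cite[Def.\ 2.1]{EG}, \cite[Def.\ 2.7]{BNR}}]\label{def:curv}
The space $X$ is \emph{locally concave} if each point has a neighborhood $U$ such that $\tau$ is continuous on $U\times U$, timelike related points of $U$ are joined by a maximizer in $U$, and
\begin{equation}\label{eq:concave}
\tau(\alpha(t),\beta(t))\ge(1-t)\,\tau(\alpha(0),\beta(0))+t\,\tau(\alpha(1),\beta(1))
\end{equation}
for all constant speed timelike maximizers $\alpha,\beta\colon[0,1]\to U$ such that, for $i=0,1$, either $\alpha(i)\ll\beta(i)$ or $\alpha(i)=\beta(i)$.

It has \emph{timelike curvature bounded above by $\kappa$} if it is covered by open sets $U$ such that:
\begin{enumerate}
\item the set $\{\tau<D_\kappa\}\cap(U\times U)$ is open, and $\tau$ is continuous on it;
\item points of $U$ with $0<\tau<D_\kappa$ are joined by a maximizer in $U$;
\item $\tau(p,q)\ge\bar\tau(\bar p,\bar q)$ for points $p,q$ on a timelike triangle in $U$ with sides shorter than $D_\kappa$, where $\bar p,\bar q$ are the comparison points in the Lorentzian model plane of curvature $\kappa$.
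\end{enumerate}
Either condition holds \emph{globally} if one can take $U=X$.
\end{defin}

\begin{defin}\label{def:complete}
The space $X$ is \emph{forward complete} if every sequence $x_1\ll x_2\ll\cdots$ contained in some $I^-(y)$ converges. \emph{Backward completeness} is the time reverse of this. The space is \emph{sequentially regular} if it is regular and each point has a neighborhood $U$ such that, for points of $U$,
\begin{equation}\label{eq:seqreg}
p_n\to p,\quad z_n\to z,\quad p\ll z,\quad z_n\ll w_n,\quad \tau(p_n,w_n)\to\tau(p,z)\qquad\Longrightarrow\qquad w_n\to z.
\end{equation}
\end{defin}

To treat both curvature conditions at once, fix $K\le0$ and write $D=D_K$. If $K=0$, set $\sn t=t$ and $\eta(t)=\log t$. If $K=-k^2<0$, set $\sn t=\sin(kt)/k$ and $\eta(t)=\log\tan(kt/2)$. In both cases $\eta'=1/\sn$, the function $\sn$ is subadditive on $[0,D)$, and
\begin{equation}\label{eq:sn}
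\sn b\,\sn(L-a)=\sn a\,\sn(L-b)+\sn L\,\sn(b-a).
\end{equation}
The maps $\varphi_\nu(t)=\eta^{-1}(\eta(t)-\nu)$, with $\varphi_\nu(0)=0$, form a smooth flow on $[0,D)$, and $\varphi_\nu'(t)=\sn(\varphi_\nu t)/\sn t$. For a geodesic $\gamma$ of length $L<D$ and $\nu\ge0$, we write
\[
\gamma\at\nu=\gamma(\varphi_\nu L),\qquad \gamma\at\nu^*=\gamma(L-\varphi_\nu L).
\]
As $\nu$ grows, $\gamma\at\nu$ slides from the final to the initial point, and $\gamma\at\nu^*$ slides the other way.

\begin{defin}\label{def:monotone}
An open causally convex set $U$ is \emph{$K$-monotone} if:
\begin{enumerate}
\item $\tau$ is continuous and less than $D$ on $U\times U$;
\item any $p\ll q$ in $U$ are joined by a segment;
\item if segments $\alpha,\beta$ in $U$ have the same initial point and $\alpha\at0\ll\beta\at0$, then $\alpha\at\nu\ll\beta\at\nu$ for all $\nu\ge0$; the same holds with $\at\cdot^*$ for segments with the same final point.
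\end{enumerate}
We call $X$ \emph{locally $K$-monotone} if it is covered by such sets.
\end{defin}

\begin{lem}\label{lem:monotone}
Let $X$ be regular. If it is locally concave, it is locally $0$-monotone. If it has timelike curvature bounded above by $\kappa$, it is locally $K$-monotone for $K=\min\{\kappa,0\}$.
\end{lem}

\begin{proof}
Shrinking the sets of Definition \ref{def:curv} gives (i) and (ii). In the concave case, (iii) follows from \eqref{eq:concave}. In the other case it suffices to check (iii) in the model plane, since $\bar p\ll\bar q$ implies $p\ll q$.

For $\kappa\le0$, the region $\{0<\bar\tau(\bar x,\cdot)<D\}$ is causally convex, and in polar coordinates its metric is $-dt^2+\sn^2t\,d\theta^2=\sn^2t\,(-d\eta^2+d\theta^2)$. Translations in $\eta$ therefore preserve $\ll$. For $\kappa=k^2>0$, the relation $(A,\theta)\ll(B,\theta')$ means $\int_A^Bk\,dt/\sinh(kt)>|\theta-\theta'|$. This integral does not decrease when $A$ and $B$ are multiplied by $e^{-\nu}$. Time reversal gives the statement for a common final point.
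\end{proof}

The straightening procedure used below acts along a geodesic by the following map.

\begin{lem}\label{lem:f}
Fix $\lambda,\mu>0$. For $0<L<D$, the increasing map $f_L(t)=L-\varphi_\mu(L-\varphi_\lambda t)$ of $[0,L]$ has a unique fixed point $b_L$, which lies in $(0,L)$ and depends continuously on $L$. For $t\ne b_L$, the value $f_L(t)$ lies strictly between $t$ and $b_L$. Hence all orbits converge to $b_L$.
\end{lem}

\begin{proof}
We have $f_L(0)>0$ and $f_L(L)<L$. At a fixed point $b$, with $a=\varphi_\lambda b<b$, identity \eqref{eq:sn} gives
\[
f_L'(b)=\frac{\sn a\,\sn(L-b)}{\sn b\,\sn(L-a)}<1 .
\]
So $f_L(t)-t$ has exactly one zero, and it is simple. All claims follow.
\end{proof}

\begin{prop}\label{prop:unique}
Points $x\ll y$ of a $K$-monotone set $U$ are joined by exactly one geodesic of $X$. It is a segment, which we denote by $[x,y]$.
\end{prop}

\begin{proof}
All geodesics from $x$ to $y$ lie in $U$. For two segments $\alpha,\beta$ from $x$ to $y$, we use a shift as in \cite[Prop.\ 2.3]{EG}. Applying Definition \ref{def:monotone}(iii) after shortening one of them gives $\alpha\at{\nu+\eps}\ll\beta\at\nu\ll\alpha\at{\nu-\eps}$ for $0<\eps<\nu$. So $\alpha=\beta$ by \eqref{eq:sandwich}.

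It remains to show that geodesics in $U$ are segments. By induction it suffices to treat a geodesic $\gamma\colon[0,L]\to U$ from $x$ to $y$ which is a segment on $[0,b]$ and on $[a,L]$, where $0<a<b<L$. Choose $\lambda,\mu>0$ with $\varphi_\lambda b=a$ and $\varphi_\mu(L-a)=L-b$. The map
\[
F\colon I(x,y)\to I(x,y),\qquad F(q)=\big[\,[x,q]\at\lambda,\,y\,\big]\at\mu^*,
\]
preserves $\ll$ and fixes $\gamma(b)$. On the segment $\sigma=[x,y]$, of length $C$, we have $F(\sigma(t))=\sigma(f_C(t))$. For small $\eps>0$ we have $\sigma(\eps)\ll\gamma(b)\ll\sigma(C-\eps)$. Iterating $F$ gives $\gamma(b)=\sigma(b_C)$ by Lemma \ref{lem:f} and \eqref{eq:sandwich}. Hence $C=b+(L-b)=L$, and $\gamma$ is a segment.
\end{proof}

In particular, if $x\ll m\ll y$ in $U$ and $\tau(x,m)+\tau(m,y)\ge\tau(x,y)$, then $m$ lies on $[x,y]$.

\begin{prop}\label{prop:GH}
Let $X$ be regular and locally $K$-monotone. If $X$ is locally compact, it is sequentially regular. If its causal diamonds are compact, it is sequentially regular and forward complete.
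\end{prop}

\begin{proof}
Take $U$ with compact closure in a $K$-monotone set. In the situation of \eqref{eq:seqreg}, let $w$ be an accumulation point of $(w_n)$. Then $\tau(p,w)=\tau(p,z)=:A$. For $0<t<A$, the point $m=[p,z](t)$ satisfies $m\ll z_n\ll w_n$ for large $n$, so $\tau(m,w)\ge A-t$. Thus $m=[p,w](t)$, and $t\to A$ gives $w=z$.

If causal diamonds are compact, then $X$ is locally compact. Moreover, a bounded increasing sequence has a convergent subsequence, and so converges by \eqref{eq:sandwich}.
\end{proof}

From here until the proof of Theorem \ref{thm:main} is complete, we assume:
\begin{center}
\emph{$X$ is timelike path-connected, forward complete, sequentially regular and locally $K$-monotone.}
\end{center}
An open causally convex set is \emph{small} if its closure lies in a $K$-monotone set in which \eqref{eq:seqreg} holds. Small sets are $K$-monotone and form a basis of the topology. Let $\G$ be the set of geodesics of length less than $D$. We give it the metric $|L-L'|+\max_{t\in[0,1]}d(\gamma(tL),\gamma'(tL'))$, where $L,L'$ are the lengths of $\gamma,\gamma'$. Let $E\colon\G\to X\times X$ be the endpoint map.

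We will need to compare segments without a common endpoint. Put
\[
\psi(t;A,C)=\varphi_{\eta(A)-\eta(C)}(t),\qquad M(t;A,C,B)=B-\psi\big(C-\psi(t;A,C);C,B\big),
\]
so that $\psi(\varphi_\nu A;A,C)=\varphi_\nu C$. Let $\alpha,\beta$ be segments of lengths $A,B$ in a $K$-monotone set, with $\alpha(0)\ll\beta(0)$ and $\alpha(A)\ll\beta(B)$. Let $C$ be the length of the diagonal $[\alpha(0),\beta(B)]$. Comparing both segments with the diagonal gives
\begin{equation}\label{eq:quad}
\alpha(t)\ll\beta\big(M(t;A,C,B)\big),\qquad 0\le t\le A .
\end{equation}
Set $c_+=\sn t/\sn A$ and $c_-=\sn(A-t)/\sn A$, so that $c_++c_-\ge1$. Taylor expansion at $B=C=A$ yields
\begin{align}
\psi(t;A,C)&=t+c_+(C-A)+O\big((C-A)^2\big),\label{eq:psi}\\
M(t;A,C,B)&=t+(1-c_-)(B-A)+(c_++c_--1)(C-A)\notag\\
&\qquad+O\big((B-A)^2+(C-A)^2\big),\label{eq:M}
\end{align}
uniformly for $0\le t\le A$ and $A$ in a compact subset of $(0,D)$.

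\begin{lem}\label{lem:cont}
In a small set $U$, the segment $[p,q]$ depends continuously on $p\ll q$.
\end{lem}

\begin{proof}
Let $p_n\to p$ and $q_n\to q$. Write $\alpha_n=[p_n,q_n]$ and $\alpha=[p,q]$, with lengths $A_n\to A$. Fix $0<s<t<A$ and put $t_n=tA_n/A$. We first show that $\alpha(s)\ll\alpha_n(t_n)$ for large $n$.

Some timelike path ends at $p$, so there are points $p^1\ll p^2\ll\cdots\ll p$ in $U$ converging to $p$. Let $\beta_k=[p^k,q]$, of length $B_k\to A$. Pick $s'\in(s,t)$, and $\nu$ with $\alpha\at\nu^*=\alpha(s')$. Write $m_k=\beta_k\at\nu^*=\beta_k(s_k)$, so that $s_k\to s'$. The points $m_k$ increase and lie in $I^-(q)$, so they converge to some $m\in\overline U$. Since $\tau(p,m)=s'$ and $\tau(m,q)=A-s'$, we have $m=\alpha(s')$. For fixed large $k$ and all large $n$, \eqref{eq:quad} applies to $\beta_k|_{[0,B_k-1/k]}$ and $\alpha_n$, giving
\[
\alpha(s)\ll m_k\ll\alpha_n\big(M(s_k;B_k-\tfrac1k,\tau(p^k,q_n),A_n)\big).
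\]
As $n\to\infty$ and then $k\to\infty$, the last parameter tends to $s'<t$. This proves the claim.

Letting $s\to t$ slowly, we find $z_n\to\alpha(t)$ with $z_n\ll\alpha_n(t_n)$. As $\tau(p_n,\alpha_n(t_n))\to t=\tau(p,\alpha(t))$, condition \eqref{eq:seqreg} gives $\alpha_n(t_n)\to\alpha(t)$. The rescaled segments thus converge pointwise, and hence uniformly.
\end{proof}

\begin{rem}\label{rem:straighten}
A timelike path $c\colon[0,1]\to U$ in a small set is therefore timelike homotopic to $[c(0),c(1)]$, through the concatenations $[c(0),c(s)]*c|_{[s,1]}$. So every timelike path is homotopic to a broken geodesic. Under either condition of Definition \ref{def:curv}, broken geodesics are reparametrized Lipschitz curves. Future one-connectedness for Lipschitz curves, as assumed in \cite{EG}, thus implies the version used here.
\end{rem}

\section{Local Existence and Uniqueness}\label{sec:local}

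We show by induction along a geodesic that its endpoints can be perturbed. To make the induction work, we prove at the same time that the perturbed geodesics inherit the monotonicity of short segments.

\begin{defin}
A \emph{chart} is an open set $\cN\subseteq\G$ which $E$ maps homeomorphically onto a product of two small sets, and which has the following property. If $\sigma,\sigma'\in\cN$ have the same initial point and have final points $y\ll y'$, then
\begin{gather}
L(\sigma')\ge L(\sigma)+\tau(y,y'),\tag{L}\label{L}\\
\sigma\at\nu\ll\sigma'\at\nu\quad\text{for all }\nu\ge0.\tag{M}\label{M}
\end{gather}
\emph{Reversed charts} are defined by time reversal.
\end{defin}

\begin{thm}\label{thm:chart}
Every $\gamma\in\G$ lies in a chart and in a reversed chart. In particular, $E$ is a local homeomorphism.
\end{thm}

\begin{proof}
If $\gamma$ lies in a small set, this follows from Definition \ref{def:monotone}, Proposition \ref{prop:unique} and Lemma \ref{lem:cont}. In general, let $L_0=L(\gamma)$. By induction over a partition of $[0,L_0]$, we may assume for some $b\in(0,L_0)$ that $\gamma|_{[0,b]}$ lies in a chart $\cN'$ and that $\gamma([b,L_0])$ lies in a small set $U$. Shrink $\cN'$ so that $E(\cN')=V'\times V$ with $V\subseteq U$. Let $g(x,q)$ be the element of $\cN'$ with endpoints $x,q$, and let $\ell(x,q)$ be its length.

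Pick $a\in(0,b)$ with $\gamma|_{[0,a]}\in\cN'$, and $\lambda,\mu>0$ with $\varphi_\lambda b=a$ and $\varphi_\mu(L_0-a)=L_0-b$. Then $b_{L_0}=b$ in the notation of Lemma \ref{lem:f}. Define
\[
P_x(q)=g(x,q)\at\lambda,\qquad F_{xy}(q)=[P_x(q),y]\at\mu^*.
\]
By continuity, we can choose small neighborhoods $V_0\subseteq V'$ of $\gamma(0)$, $V_1\subseteq U$ of $\gamma(L_0)$ and $W$ of $\gamma(b)$, with $\overline W\subseteq V$, such that the following holds for all $(x,q,y)\in V_0\times\overline W\times V_1$: we have $q\ll y$, and the part of $g(x,q)$ up to $P_x(q)$ belongs to $\cN'$. On this set $F_{xy}(q)$ is defined and jointly continuous. By \eqref{M} for $\cN'$ and Definition \ref{def:monotone}(iii), each $F_{xy}$ preserves $\ll$.

Write $p=P_x(q)$ and $q'=F_{xy}(q)$. The part of $g(x,q)$ after $p$ is $[p,q]$, by Proposition \ref{prop:unique}. Hence $g(x,q)*[q,y]$ is a geodesic if $q'=q$. Moreover, if $q'\in V$, then \eqref{L} for $\cN'$ gives
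\begin{equation}\label{eq:increase}
\ell(x,q)+\tau(q,y)\le\ell(x,p)+\tau(p,y)\le\ell(x,q')+\tau(q',y).
\end{equation}

Choose $\eps>0$ such that $T=[b-2\eps,b+2\eps]$ lies in $(0,L_0)$, and such that $\gamma(t)\in W$ and $\gamma|_{[0,t]}\in\cN'$ for $t\in T$. Put $r=b-\eps/2$ and $\Delta=I(\gamma(b-\eps),\gamma(b+\eps))$. Let $\cO$ be the set of $\sigma\in\G$, of length $L>b+2\eps$ and with $E(\sigma)\in V_0\times V_1$, such that
\begin{itemize}
\item $\sigma(t)\in W$ and $\sigma|_{[0,t]}\in\cN'$ for all $t\in T$;
\item $\sigma(b-2\eps)\ll\gamma(b-\eps)$ and $\gamma(b+\eps)\ll\sigma(b+2\eps)$;
\item $\sigma(r)$ and $\sigma(b_L)$ lie in $\Delta$.
\end{itemize}
This is an open neighborhood of $\gamma$. For $\sigma\in\cO$ with endpoints $x,y$, the number $b_L$ is interior to $T$, and
\begin{equation}\label{eq:along}
F_{xy}(\sigma(t))=\sigma(f_L(t))\qquad\text{for }t\in T.
\end{equation}

\textbf{Uniqueness.} Let $\sigma\in\cO$ be as above and $q\in\Delta$. By induction, $F_{xy}^n(q)$ lies chronologically between the two points $\sigma(f_L^n(b\pm2\eps))$, and in particular in $W$. Lemma \ref{lem:f}, \eqref{eq:sandwich} and \eqref{eq:increase} now give
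\begin{equation}\label{eq:attract}
F^n_{xy}(q)\to\sigma(b_L)\quad\text{and}\quad\ell(x,q)+\tau(q,y)\le L\qquad\text{for all }q\in\Delta .
\end{equation}
Suppose that $\sigma'\in\cO$, of length $L'$, has the same endpoints as $\sigma$. Then $q=\sigma'(b_{L'})\in\Delta$ is fixed by $F_{xy}$, so $q=\sigma(b_L)$. Both geodesics therefore equal $g(x,q)*[q,y]$, and $E|_{\cO}$ is injective. Property \eqref{L} also holds in $\cO$: apply the inequality in \eqref{eq:attract} for $\sigma'$ to the point $q=\sigma(r)$.

\textbf{Existence.} Let $\sigma\in\cO$ and $(x_n,y_n)\to E(\sigma)$, and write $F_n=F_{x_ny_n}$. For small $\rho>0$ put $q^\pm=\sigma(b_L\pm\rho)$. By \eqref{eq:along}, Lemma \ref{lem:f} and openness of $\ll$, we have
\[
q^-\ll F_n(q^-)\ll F_n(q^+)\ll q^+
\]
for large $n$. The iterates of $q^-$ under $F_n$ then increase and stay in $I(q^-,q^+)\subseteq W$. By forward completeness, they converge to a fixed point of $F_n$ in the closure of this diamond. Letting $\rho\to0$ slowly, we obtain fixed points $q_n\to\sigma(b_L)$. The geodesics $g(x_n,q_n)*[q_n,y_n]$ converge to $\sigma$. So $E|_{\cO}$ is a homeomorphism onto an open set.

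\textbf{Monotonicity up to second order.} Let $\cN\subseteq\cO$ be the preimage of a sufficiently small product of small neighborhoods of the endpoints of $\gamma$. Take $\sigma,\sigma'\in\cN$ as in \eqref{M}, with lengths $L$ and $L'=L+\delta$. Then $\delta>0$ by \eqref{L}. Define
\[
h(t)=\inf\{s\in[0,L']:\sigma(t)\ll\sigma'(s)\}-t,\qquad r\le t\le L .
\]
We have $h(r),h(b)\ge0$, because $\sigma(t)\ll\sigma'(t)$ with $t\in T$ would contradict \eqref{L} for $\cN'$. By shrinking $\cN$, we can make $h(r)$, $h(b)$ and $\delta$ uniformly as small as we like. The constants below are independent of $\sigma,\sigma',t$ and of this shrinking.

Property \eqref{M} for $\cN'$, together with \eqref{eq:psi}, gives
\begin{equation}\label{eq:h1}
h(r)\le\frac{\sn r}{\sn b}\,h(b)+O(h(b)^2).
\end{equation}
Next apply \eqref{eq:quad} to $\sigma|_{[r,L]}$ and $\sigma'|_{[r+k,L']}$, with $k$ slightly larger than $h(r)$. Here $A=L-r$ and $B=A+\delta-k$. The diagonal satisfies $A\le C\le A+\delta$, by \eqref{eq:attract} for $\sigma'$ with $q=\sigma(r)$. Using \eqref{eq:M} and $c_++c_-\ge1$, and letting $k\to h(r)$, we get
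\begin{equation}\label{eq:h2}
h(t)\le\frac{\sn(L-t)\,h(r)+\sn(t-r)\,\delta}{\sn(L-r)}+O(h(r)^2+\delta^2),\qquad r\le t\le L.
\end{equation}
By \eqref{eq:sn}, the function $j(t)=\delta\sn t/\sn L$ satisfies \eqref{eq:h1} and \eqref{eq:h2} with equality and without error terms. Inserting \eqref{eq:h2} at $t=b$ into \eqref{eq:h1} therefore yields
\[
\Big(1-\frac{\sn r\,\sn(L-b)}{\sn b\,\sn(L-r)}\Big)\big(h(r)-j(r)\big)\le O(h(r)^2+\delta^2).
\]
By \eqref{eq:sn} and $L_0<D$, the first factor has a positive lower bound. As $h(r)$ is small, we conclude first that $h(r)=O(\delta)$ and then that $h(r)\le j(r)+O(\delta^2)$. Now \eqref{eq:h2} and \eqref{eq:psi} give $t+h(t)\le\psi(t;L,L')+O(\delta^2)$ on $[r,L]$. Since $\sn$ has a positive lower bound on $[r,L']$, there is a constant $R$ such that
\begin{equation}\label{eq:approx}
\sigma\at\nu\ll\sigma'\at{\nu-R\delta^2}\qquad\text{whenever }\nu\ge R\delta^2\text{ and }\varphi_\nu L\ge r .
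\end{equation}

\textbf{Removing the error.} Let $\nu>0$ satisfy $\varphi_\nu L\ge r$. Moving the final point along $[y,y']$, we find $\sigma=\sigma_0,\sigma_1,\dots,\sigma_n=\sigma'$ in $\cN$, with the same initial point, increasing final points and lengths $L+i\delta/n$. For large $n$, we can apply \eqref{eq:approx} to each consecutive pair, which gives $\sigma\at\nu\ll\sigma'\at{\nu-R\delta^2/n}$. Hence $\sigma\at\nu\ll\sigma'\at{\nu-\rho}$ for all $\rho\in(0,\nu)$.

For small $\rho$, the geodesic $\sigma'|_{[0,\varphi_\rho L']}$ still lies in $\cN$ and ends in $I^+(y)$. Using it in place of $\sigma'$ in the last relation gives $\sigma\at\nu\ll\sigma'\at\nu$. This covers all $\nu\le\nu_0$, where $\varphi_{\nu_0}L=b$. For $\nu>\nu_0$, apply \eqref{M} for $\cN'$ to the parts of $\sigma$ and $\sigma'$ that end at $\sigma\at{\nu_0}$ and $\sigma'\at{\nu_0}$. Thus $\cN$ is a chart.

Finally, Definition \ref{def:monotone} and the conclusions of Proposition \ref{prop:unique} and Lemma \ref{lem:cont} are symmetric under time reversal. The only other use of forward completeness was to find a fixed point of a $\ll$-preserving map between two barriers. This can always be done by iterating from the earlier barrier. So the same proof produces reversed charts.
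\end{proof}

\section{Globalization}\label{sec:global}

Fix $x\in X$, and let $\G_x\subseteq\G$ consist of the geodesics starting at $x$. By Theorem \ref{thm:chart}, the final point map $\G_x\to X$ is a local homeomorphism. A \emph{lift} of a path $c$ is a continuous family $\gamma_s\in\G_x$ such that $\gamma_s$ ends at $c(s)$. As for any local homeomorphism of metric spaces, a lift is determined by its initial value and can be continued for a short time. Also, if one path in a continuous family lifts, then so do the nearby paths for nearby initial values, and the lifts vary continuously. If $c$ is timelike, covering a lift by charts gives
\begin{equation}\label{eq:lift}
L(\gamma_{s'})\ge L(\gamma_s)+L(c|_{[s,s']}),\qquad\gamma_s\at\nu\ll\gamma_{s'}\at\nu\qquad(s<s',\ \nu\ge0).
\end{equation}
The second relation takes the place of the limit curve theorem.

\begin{lem}\label{lem:limit}
Let $c\colon[0,1]\to X$ be a timelike path with a lift $\gamma_s$ on $[0,1)$, and let $L=\lim_{s\to1}L(\gamma_s)$. If $D=\infty$, then $L<\infty$. Whenever $L<D$, the following holds.
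\begin{enumerate}
\item The limits $\gamma(\varphi_\nu L):=\lim_{s\to1}\gamma_s\at\nu$ exist and define a continuous map $\gamma\colon(0,L]\to X$ which is locally a segment.
\item If there are $\omega\in\G_x$ and $\rho\ge0$ such that $\gamma_s\at{\nu+\rho}\ll\omega\at\nu$ for all $\nu\ge0$ and all $s$ close to $1$, then the lift extends to $s=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\infty$. Choose $s_0<1$ and $\nu>0$ such that $p=\gamma_{s_0}\at\nu$ lies in a small neighborhood of $c(1)$. By \eqref{eq:lift}, we have $(1-e^{-\nu})L(\gamma_s)\le\tau(p,c(1))<\infty$ for $s>s_0$. So $L<\infty$.

(i) Reparametrize $\gamma_s$ as $\hat\gamma_s(t)=\gamma_s(\psi(t;L,L(\gamma_s)))$ for $0\le t\le L$. These changes of parameter tend uniformly to the identity. For $t>0$, the points $\hat\gamma_s(t)$ increase with $s$ and lie in $I^-(c(1))$. By forward completeness they converge along every increasing sequence $s_n\to1$, and hence have a limit $\gamma(t)$. We claim that
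\begin{equation}\label{eq:joint}
\hat\gamma_s(t')\to\gamma(t)\qquad\text{as }(s,t')\to(1,t).
\end{equation}
Let $V$ be a small neighborhood of $z=\gamma(t)$. Choose $s_0$ with $\hat\gamma_s(t)\in V$ for $s\ge s_0$, and then $t_0\in(0,t)$ with $\hat\gamma_{s_0}(t_0)\in V$. By causal convexity, $\hat\gamma_s([t_0,t])\subseteq V$ for $s\ge s_0$. So $p=\gamma(t_0)$ lies in $\overline V$, and $\tau(p,z)=t-t_0$ by Proposition \ref{prop:unique}.

Suppose that $\hat\gamma_{s_n}(t_n)\notin V$ for some $(s_n,t_n)\to(1,t)$. Then $t_n>t$ for large $n$. After decreasing $t_n$, we may assume that $w_n=\hat\gamma_{s_n}(t_n)$ lies on $\partial V$. Put $p_n=\hat\gamma_{s_n}(t_0)$ and $z_n=\hat\gamma_{s_n}(t)$. Proposition \ref{prop:unique} gives $\tau(p_n,w_n)\to t-t_0$. So $w_n\to z$ by \eqref{eq:seqreg}, a contradiction. This proves \eqref{eq:joint}. It follows that $\gamma$ is continuous. Near each parameter it is a limit of segments in a small set, and so it is locally a segment.

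(ii) Set $\gamma(0)=x$. Since $x\ll\gamma_s\at{\nu+\rho}\ll\omega\at\nu$ and $\omega\at\nu\to x$ as $\nu\to\infty$, statement \eqref{eq:joint} also holds at $t=0$. Hence $\gamma$ is a geodesic, and $\gamma_s\to\gamma$ in $\G_x$.
\end{proof}

We first use (ii) to lift homotopies, and then use that result to remove the hypothesis of (ii).

\begin{lem}\label{lem:homotopy}
Let $c_r\colon[0,1]\to X$, $r\in[0,1]$, be a continuous family of timelike paths with a common final point. Let $\sigma_r\in\G_x$ end at $c_r(0)$ and depend continuously on $r$. If $c_0$ has a lift from $\sigma_0$ to $\omega$, then every $c_r$ has a lift from $\sigma_r$ to $\omega$.
\end{lem}

\begin{proof}
The set of $r$ for which such a lift exists is open, because the fibers of $\G_x\to X$ are discrete. Let $r_n\to r$ with $r_n$ in this set, and let $\gamma^n_s$ be the corresponding lifts. Let $\gamma_s$ be the maximal lift of $c_r$ starting at $\sigma_r$. Then $\gamma^n_s\to\gamma_s$ wherever $\gamma_s$ is defined. For $s<s'$ in its domain and $\nu\ge0$, we get from \eqref{eq:lift} that $L(\gamma_s)\le L(\omega)<D$ and that
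\[
\gamma_s\at\nu\ll\gamma^n_{s'}\at\nu\le\omega\at\nu\qquad\text{for large }n.
\]
By Lemma \ref{lem:limit}(ii), the domain of the maximal lift is closed, so it is $[0,1]$. Finally, $\gamma_1=\lim\gamma_1^n=\omega$. The set of admissible $r$ is thus also closed.
\end{proof}

\begin{prop}\label{prop:extend}
In the setting of Lemma \ref{lem:limit}, the lift extends to $s=1$ whenever $L<D$.
\end{prop}

\begin{proof}
Let $U$ be a small neighborhood of $c(1)$. By Lemma \ref{lem:limit}(i), there is $\rho>0$ such that $m_s=\gamma_s\at\rho$ converges to a point of $U\cap I^-(c(1))$. Choose $s_0<1$ such that $c(s_0)\in U$, and such that $m_s\in U$ and $m_s\ll c(s_0)$ for all $s\in[s_0,1)$.

The segments $[m_s,c(s_0)]$ form a continuous family with a common final point. As initial values for their lifts, take the parts of the $\gamma_s$ up to $m_s$. For $s=s_0$ the segment is part of $\gamma_{s_0}$, so it has a lift ending at $\omega=\gamma_{s_0}$. By Lemma \ref{lem:homotopy}, the same is true for every $s\in[s_0,1)$. Now \eqref{eq:lift} gives $\gamma_s\at{\nu+\rho}\ll\omega\at\nu$, and Lemma \ref{lem:limit}(ii) applies.
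\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:monotone}, the standing assumptions hold with $D_K=D$. Item (iii) is contained in Theorem \ref{thm:chart}.

(i) Let $c_r\colon[0,1]\to X$ be a timelike homotopy from $\gamma\in\G_x$ to a path $c=c_1$. Choose $s_0\in(0,1)$ such that all $c_r(s_0)$ lie in one small neighborhood of $x$. The path $c_0|_{[s_0,1]}$ is lifted by the initial parts of $\gamma$. By Lemma \ref{lem:homotopy}, with $\sigma_r=[x,c_r(s_0)]$, the path $c|_{[s_0,1]}$ has a lift from $\sigma_1$ to $\gamma$. Hence, by \eqref{eq:lift},
\[
L(c)\le L(\sigma_1)+L(c|_{[s_0,1]})\le L(\gamma)<D .
\]
If $c$ is a reparametrized geodesic, its own initial parts form this lift, so $c$ is a reparametrization of $\gamma$. If $L(c)=L(\gamma)$, then every piece of $c$ inside a small set is maximizing, since otherwise Remark \ref{rem:straighten} would give a longer path in the class. So $c$ is again a reparametrized geodesic.

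(ii) Let $c\colon[0,1]\to X$ be a path in the given class, starting at $x$. Put $\gamma_s=[x,c(s)]$ for small $s>0$, and continue this lift as far as possible. The paths $\gamma_s*c|_{[s,1]}$ form a timelike homotopy starting at $c$, so $L(\gamma_s)$ is at most the supremum of the lengths in the class. The limit of $L(\gamma_s)$ is therefore less than $D$, by hypothesis if $D<\infty$ and by Lemma \ref{lem:limit} if $D=\infty$. By Proposition \ref{prop:extend}, the lift reaches $s=1$. Then $\gamma_1$ is a geodesic in the class.

(iv) Existence and uniqueness follow from (i) and (ii). By (i), $E$ is injective, so by (iii) its inverse is continuous.
\end{proof}

For the globalization of curvature bounds we use the Lorentzian patchwork theorem \cite[Thm.\ 4.6]{BNR}, which states the following. Let $X$ be strongly causal and regular, with timelike curvature bounded above by $\kappa$, and let every point lie in the closure of its timelike past and of its timelike future. Suppose that (i) and (ii) of Definition \ref{def:curv} hold for $U=X$, and that maximizers between points with $0<\tau<D_\kappa$ are unique and depend continuously on their endpoints. Then the curvature bound is global.

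\begin{cor}\label{cor:global}
Let $X$ be as in Theorem \ref{thm:main}. Suppose that $\tau$ is continuous, and that $\tau(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$ whenever $x\ll y$.
\begin{enumerate}
\item If $X$ is locally concave, then it is globally concave if and only if it is future one-connected. In that case \eqref{eq:concave} holds whenever $\alpha(0)\le\beta(0)$ and $\alpha(1)\le\beta(1)$.
\item If $X$ has timelike curvature bounded above by $\kappa\in\R$, then this bound is global if and only if, whenever $\tau(x,y)<D_\kappa$, all timelike paths from $x$ to $y$ are timelike homotopic.
\end{enumerate}
\end{cor}

Causally related endpoints, as in (i), are excluded in \cite[Rem.\ 2.2]{EG}.

\begin{proof}
Suppose that the global condition holds and that $0<\tau(x,y)<D$. In case (i) this covers all $x\ll y$, since maximizers have finite length. Choose $x^-\ll x$ and $y^+\gg y$ with $\tau(x^-,y^+)<D$. By the proof of Lemma \ref{lem:monotone}, the set $I(x^-,y^+)$ is $K$-monotone. So there is only one geodesic from $x$ to $y$, and by Theorem \ref{thm:main}(ii) there is only one homotopy class.

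For the converse, we first note that $\tau$ is also the supremum of the lengths of timelike paths. On a causal curve of positive length, choose points $x_0\le\dots\le x_m$, including both endpoints, with consecutive points in a common small set. At least one of these relations is timelike. If $x_{i-1}\ll x_i$ but not $x_i\ll x_{i+1}$, move $x_i$ slightly back along $[x_{i-1},x_i]$, and argue symmetrically in the opposite case. After finitely many steps all relations are timelike, and $\sum\tau(x_{i-1},x_i)$ has changed arbitrarily little. Joining the points by segments gives the desired path.

Under the homotopy assumption, Theorem \ref{thm:main} therefore shows that the pairs in question are joined by unique geodesics, which are maximizing and vary continuously. Now (ii) follows from the patchwork theorem.

For (i) we follow \cite[Prop.\ 4.7]{EG}. Let $\gamma_{xy}\colon[0,1]\to X$ be the rescaled geodesic from $x$ to $y$. For $x\ll y\ll y'$, put $c=\gamma_{yy'}$ and $\gamma_s=\gamma_{xc(s)}$. By \eqref{eq:lift}, $\gamma_s(t)\ll\gamma_{s'}(t)$ for $s<s'$ and $t>0$. If $s'-s$ is small, then by compactness of $[0,1]^2$, short corresponding pieces of $\gamma_s$ and $\gamma_{s'}$ lie in common neighborhoods where \eqref{eq:concave} holds. So $t\mapsto\tau(\gamma_s(t),\gamma_{s'}(t))$ is concave, and thus at least $t\,\tau(c(s),c(s'))$. Summing over a fine partition gives
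\[
\tau(\gamma_{xy}(t),\gamma_{xy'}(t))\ge t\,\tau(y,y').
\]
In the same way, reversed charts give $\tau(\gamma_{xy'}(t),\gamma_{x'y'}(t))\ge(1-t)\tau(x,x')$ for $x\ll x'\ll y'$. Adding the two estimates proves \eqref{eq:concave} for timelike related endpoints. For causally related or equal endpoints, apply this to $\alpha|_{[0,1-\eps]}$ and $\beta|_{[\eps,1]}$, and let $\eps\to0$.
\end{proof}

\begin{rem}\label{rem:product}
Let $Y$ be a complete, locally convex length space. Let $X=\R\times Y$, with $\tau=\sqrt{(\Delta t)^2-d_Y^2}$ on the causal relation $\Delta t\ge d_Y$. This space is strongly causal and timelike path-connected, and it is locally compact only if $Y$ is. Bounded increasing sequences are Cauchy, so $X$ is forward complete. Maximizers between timelike related points are graphs of constant speed shortest paths, so $X$ is regular and locally concave.

To check \eqref{eq:seqreg}, let $a_n$ and $b_n$ be the time difference and the $Y$-distance from $p_n$ to $z_n$, and let $e_n$ be the time difference from $z_n$ to $w_n$. Then
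\[
\tau(p_n,w_n)^2\ge(a_n+e_n)^2-(b_n+e_n)^2=\tau(p_n,z_n)^2+2e_n(a_n-b_n).
\]
This forces $e_n\to0$, and hence $w_n\to z$. So Theorem \ref{thm:main} applies. Paths and homotopies in $Y$ can be replaced by piecewise geodesic ones of bounded speed, whose graphs over a long time interval are timelike. Theorem \ref{thm:metric} follows.
\end{rem}

\begin{rem}\label{rem:sharp}
Two smooth, globally hyperbolic examples show the limits of Theorem \ref{thm:main}. Their synthetic curvature bounds follow from \cite{AB08}: a spacetime with sectional curvature at least $\kappa$ on timelike planes and at most $\kappa$ on spacelike planes has timelike curvature bounded above by $\kappa$.

\emph{The constant $D_\kappa$ is optimal.} Let $\chi$ be a smooth even cutoff function that equals $1$ near $0$ and is non-increasing on $[0,\infty)$. Put $f(x)=1+\int_0^x\chi(s)\sinh s\,ds$. Then $f$ is bounded, and $f''\le\chi\cosh\le f$. So $-f(x)^2dt^2+dx^2$ on $\R^2$ has sectional curvature $-f''/f\ge-1$. It is conformal to the Minkowski plane, and hence future one-connected. Near $x=0$ it is anti-de Sitter space, so infinitely many geodesics of length $\pi$ join $(t,x)=(0,0)$ to $(\pi,0)$.

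\emph{Simple connectedness is not enough.} Let $(S^2,h)$ consist of two unit spheres joined by a thin neck, so that $h$ has curvature at most $1$ and a closed geodesic shorter than $2\pi$. The simply connected spacetime $(\R\times S^2,-dt^2+\cosh^2t\,h)$ has timelike curvature bounded above by $1$. The cylinder over the closed geodesic is totally geodesic, and conformal time has a range of length $\pi$. Points on opposite sides of this cylinder, at times $-T$ and $T$ with $T$ large, are therefore joined by two timelike geodesics.
\end{rem}

\appendix
\section{Appendix}

We prove Theorem \ref{thm:counter}. We construct a complete, globally concave space $B$ and delete one of its points. We then restore completeness by giving the past of that point a new future, and its future a new past.

\textbf{The building block.} Consider Minkowski space $\R^3$ with the quadratic form $Q=uv-w^2$, where $(1,1,0)$ is future-directed. Put
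\[
S^-=\{v\le u\le0,\ w=0\},\qquad W=\{u>0>v\},\qquad S^+=\{0\le v\le u,\ w=0\},
\]
and $B=S^-\cup W\cup S^+$. This set contains the half-plane $H=\{v\le u,\ w=0\}$ and the origin $o$. It is invariant under the time reversal $(u,v,w)\mapsto(-v,-u,w)$. Define
\[
\hat u=Q/v=u+w^2/|v|,\qquad\hat v=Q/u=v-w^2/u\qquad\text{on }W,
\]
and $\hat u=u$, $\hat v=v$ on $S^\pm$. Give $B$ the topology induced by $(u,v,w,\hat u,\hat v)\colon B\to\R^5$.

The maps $\pi_0=(u,v,w)$, $\pi_1=(u,\hat v)$ and $\pi_2=(\hat u,v)$ take values in Minkowski spaces, the last two in the plane with null coordinates. Let $\le_i$ and $\tau_i$ be the pulled back causal relations and time separations. Let $\le$ be the intersection of the $\le_i$, and let $\tau=\min_i\tau_i$. This makes $B$ a Lorentzian pre-length space with $\le$ closed and $\tau$ continuous. The functions $u,v,\hat u,\hat v$ are non-decreasing along $\le$, and $|\Delta w|\le\Delta u+\Delta v$ for causally related points. So the diamonds $I(p^-,p^+)$, with $p^\pm=p\pm\eps(1,1,0)$, form a neighborhood basis at $p$. Thus $B$ is strongly causal.

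\textbf{Segments.} Put $\theta=w/u$, with $\theta=0$ where $u=0$. For $p,q\in B\cap\{u\ge0\}$, a computation gives
\begin{equation}\label{eq:rosen}
Q(q-p)=\Delta u\,\Delta\hat v-u(p)\,u(q)\,(\Delta\theta)^2 .
\end{equation}
By this identity and its time reverse, $(\le,\tau)=(\le_0,\tau_0)$ on $B\cap\{u\ge0\ge v\}$. On $H$, all three structures agree.

Now let $p\in S^-$ and $q\in W$ with $p\le_1q$. The line from $\pi_1(p)$ to $\pi_1(q)$ contains a point $(0,v_0)$ with $v_0<0$. By \eqref{eq:rosen}, the broken line from $p$ through $(0,v_0,0)$ to $q$ is causal and has length $\tau_1(p,q)$. Hence $(\le,\tau)=(\le_1,\tau_1)$ for all pairs with $p\in S^-$. By symmetry, $(\le,\tau)=(\le_2,\tau_2)$ for all pairs with $q\in S^+$. In particular, any two causally related points are joined by a maximizing straight or broken line.

If $p\ll q$, there is no other maximizer. This is clear for $p,q\in W$. If $p\in S^-$ and $m$ lies on a maximizer, then $\pi_1(m)$ lies on the line from $\pi_1(p)$ to $\pi_1(q)$, and $\tau(m,q)=\tau_1(m,q)$. If $u(m)>0$, then \eqref{eq:rosen} forces $\theta(m)=\theta(q)$. So $m$ lies on the line described above. The case $q\in S^+$ is symmetric. Thus $B$ is regular.

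\textbf{Concavity.} Along segments starting in $S^-$ or $S^+$, the functions $u$ and $\hat v$ are affine. Along all other segments they are concave. Inside $W$, this follows from convexity of $w^2/u$. On a segment from $W$ to $S^+$, the functions $v$ and $\hat u$ are affine, and for some constant $k\ge0$ we have $|w|=k\max\{-v,0\}$ and $u=\hat u-k|w|$. So $|w|$ is convex and $u$ is concave and positive, which makes $\hat v=v-w^2/u$ concave.

Let $\alpha,\beta\colon[0,1]\to B$ be rescaled segments with $\alpha(i)\le\beta(i)$ for $i=0,1$. We claim that $\alpha(t)\le\beta(t)$ and that \eqref{eq:concave} holds. If $\alpha(t)\in S^-$, then $\alpha$ starts in $S^-$. The functions $u\circ\beta-u\circ\alpha$ and $\hat v\circ\beta-\hat v\circ\alpha$ are then concave and non-negative, so their geometric mean $\tau_1(\alpha,\beta)$ is concave. This proves the claim at $t$. The case $\beta(t)\in S^+$ is symmetric.

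The remaining parameters, where $u(\alpha(t))>0>v(\beta(t))$, form an interval. The claim holds at its ends. It follows that on this interval both segments lie in $\{u\ge0\ge v\}$. There they are straight and $\tau=\tau_0$, so the claim follows from concavity in Minkowski space.

Hence $B$ is globally concave. By Proposition \ref{prop:unique}, which uses neither completeness nor \eqref{eq:seqreg}, all its geodesics are segments.

\textbf{Completeness.} A bounded increasing sequence $q_n$ has a Euclidean limit $q$, and eventually stays in one of $S^-$, $W$, $S^+$. Convergence in $B$ is clear unless $q_n\in W$ and $v(q)=0$. In that case $u(q)>0$, and $w(q)=0$ because $\hat u(q_n)$ is bounded. So $q\in S^+$ and $q_n\le q$. Then $u(q_n)\le\hat u(q_n)\le u(q)$, which gives convergence in $B$. Backward completeness follows by symmetry.

Segments of $B$ also depend continuously on their endpoints. Indeed, rescale them to $[0,1]$. For $p',q'$ near $p\ll q$, concavity places $[p',q'](t)$ between $[p^-,q^-](t)$ and $[p^+,q^+](t)$. These two points converge monotonically as $\eps\to0$. By uniqueness of maximizers both limits equal $[p,q](t)$, and \eqref{eq:sandwich} applies. As in Remark \ref{rem:straighten}, every timelike path in $B$ is therefore timelike homotopic to a segment.

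\textbf{Gluing.} In a three-dimensional Minkowski space $\mathbb M$ with quadratic form $Q$, choose future null vectors $e_1,e_2,e_3$ with $Q(e_i+e_j)=1$ for $i\ne j$. Let $a_i$ be the linear function $\xi\mapsto Q(\xi+e_i)-Q(\xi)$. For $i<j$, map a copy $B_{ij}$ of $B$ into $\mathbb M$ by a linear isometry with $(u,v,0)\mapsto ve_i+ue_j$. Then $u=a_i$ and $v=a_j$. The wedge becomes $W_{ij}=\{a_i>0>a_j\}$, and on it $\hat v=Q/a_i$ and $\hat u=Q/a_j$.

Delete $o$ from $B_{13}$, and form $X$ from the three blocks by two gluings:
\begin{itemize}
\item glue $B_{12}$ to $B_{13}$ along $O^-=(S^-\setminus\{o\})\cup(W_{12}\cap W_{13})$;
\item glue $B_{13}$ to $B_{23}$ along $O^+=(S^+\setminus\{o\})\cup(W_{13}\cap W_{23})$.
\end{itemize}
Points of $S^\pm$ are identified by their coordinates $(u,v)$, and points of the wedges by their position in $\mathbb M$. In both its blocks, $O^-$ is the open past set $\{a_2<0,\ a_3<0\}$. Likewise, $O^+$ is the open future set $\{a_1>0,\ a_2>0\}$. These two sets are disjoint. By the description of $(\le,\tau)$ above, the gluing maps preserve $\le$ and $\tau$, and hence the topology.

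Define $\le$ and $\tau$ on $X$ blockwise, leaving points without a common block unrelated. Since $O^-$ is a past set and $O^+$ is a future set, every chain $p\le m\le q$ lies in one block. So $\le$ is transitive, the reverse triangle inequality holds, and the blocks are open and causally convex. Also, $\tau$ is lower semicontinuous.

\textbf{The metric.} Consider a sequence in $W_{12}\cap W_{13}$ along which $Q/a_2$ and $Q/a_3$ are bounded, with Euclidean limit $\xi$. If $a_2(\xi)=0$, then $\xi$ is a non-negative multiple of $e_2$, and $a_3(\xi)\le0$ forces $\xi=0$. The same holds with $2$ and $3$ exchanged. So a sequence in $O^-$ that lies in a causal diamond of one block and converges in the other has its limit in $O^-$ or at $o\in B_{12}$. The situation for $O^+$ is symmetric. Hence the causal diamonds of $B_{12}$ and $B_{23}$ are closed in $X$, and so are those of $B_{13}$ that stay away from the deleted point.

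We can thus choose a countable basis of diamonds $I(p_n,q_n)$ such that each $J(p_n,q_n)$ is closed in $X$. The functions $f_n=\tau(p_n,\cdot)\,\tau(\cdot,q_n)/\tau(p_n,q_n)^2$ are continuous, and
\[
d(p,q)=\sum_{n\ge1}2^{-n}|f_n(p)-f_n(q)|
\]
is a metric inducing the topology. Each $f_n$ has variation at most $2$ along any continuous causal path. Such paths therefore have $d$-length at most $2$ and admit Lipschitz parametrizations.

\textbf{Conclusion.} Small diamonds of $X$ are copies of diamonds of $B$. So $X$ is strongly causal, locally causally closed, localizable and locally concave, and it is regular because $B$ is. The only maximizing lines lost by deleting $o$ lie on the boundary of $H$ in $B_{13}$, and slightly broken lines in $H$ approximate their length. Thus $X$ is a Lorentzian length space.

A bounded increasing sequence lies in one block. It converges there unless it tends to the deleted point. In that case it lies in $S^-\setminus\{o\}$, and converges to $o\in B_{12}$. Decreasing sequences are handled in the same way by $B_{23}$. So $X$ is forward and backward complete.

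Let $p\ll q$. All timelike paths from $p$ to $q$ are homotopic to the segment, except possibly when $p\in S^-$ and $q\in S^+$ in $B_{13}$. In that case each path meets $W_{13}$ at some point $m$, and is homotopic to $[p,m]*[m,q]$. The set of possible $m$ is $\{\hat v>v(p),\ \hat u<u(q)\}\cap W_{13}$, which is convex. So $X$ is future one-connected.

Finally, a geodesic from $(-1,-1,0)$ to $(1,1,0)$ in $B_{13}$ would be a geodesic of $B$ that avoids $o$. But the only geodesic of $B$ between these points passes through $o$. This proves Theorem \ref{thm:counter}.\qed

\end{document}
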